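# A short proof of the period formula for Hilbert Eisenstein series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silliman computed, modulo rational classes, the Eisenstein classes of degree $2d-2$ on a Hilbert modular variety of dimension $d$. We prove his formula with Stokes' theorem, using no algebraic compactification and no mixed Hodge theory. The proof also identifies the rational part: it is Poincaré dual to an explicit disc.

## 1. The theorem

Let $F$ be a totally real field of degree $d\ge2$ and narrow class number one, with ring of integers $\mathcal O$. Write $a_1,\dots,a_d$ for the real conjugates of $a\in F$. Put $\Gamma=\mathrm{SL}_2(\mathcal O)$ and $Y=\Gamma\backslash\mathbb H^d$, with coordinates $z_j=x_j+iy_j$. Forms on $Y$ are smooth $\Gamma$-invariant forms on $\mathbb H^d$. We write $A(n)=(2\pi i)^nA$ and set
$$\omega_j=i\,\frac{dx_j\wedge dy_j}{y_j^2},\qquad \omega_j^*=\bigwedge_{k\ne j}\omega_k,\qquad V=2|\zeta_F(-1)|.$$

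Restriction to the cusp gives a map $\partial:H^{2d-2}(Y,\mathbb Q)\to\mathcal O^\times\otimes\mathbb Q$. For a unit $u$, let $\mathrm{Eis}(u)\in H^{2d-2}(Y,\mathbb C)$ be the class of the Eisenstein series with $\partial\,\mathrm{Eis}(u)=(2\pi i)^du$. Both definitions are recalled in §2.

**Theorem 1** (the Main Theorem of [S], stated in §1.2 there). *For every $u\in\mathcal O^\times$,*
$$\mathrm{Eis}(u)\equiv-\frac1{2|\zeta_F(-1)|}\sum_{j=1}^d\log|u_j|\;\omega_j^*\pmod{H^{2d-2}(Y,\mathbb Q(d))}.$$
*If $u\neq\pm1$, no nonzero complex multiple of $\mathrm{Eis}(u)$ lies in $H^{2d-2}(Y,\mathbb R(d))$.*

For $d=2$, it follows that no nonzero multiple of the holomorphic Eisenstein series of weight $(2,2)$ has rational periods.

### Previous proofs

Caspar [C] computed the corresponding Hodge and $\ell$-adic extension classes for $d=2$. The logarithmic correction term for $d=2$ also appears in Charollois–Darmon [CD].

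Silliman [S] proved Theorem 1 for all $d$, up to sign and with $F/\mathbb Q$ Galois. He first places the Eisenstein series in the Hodge filtration, and compares $\partial$ with a residue map on a toroidal compactification. He then computes Deligne–Beilinson Chern classes on cycles of rational curves in the boundary. His second argument, using $(\mathfrak g,K)$-cohomology and the pole of an Eisenstein series, gives the formula modulo real classes.

The shortest earlier treatment I know for general $d$ is the independent one of Davidescu and Scholl [DS]. They compute the $\ell$-adic extension at arbitrary level, using the Picard group of the toroidal boundary and an Abel–Jacobi map. They indicate the real Hodge analogue via absolute Hodge cohomology.

### What is new

Our proof consists of pairing with one compactly supported 2-form $\varphi_j$ for each $j$. It rests on two observations.

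1. One can choose $\varphi_j$ to be divisible by $dz_j$. Its product with the Eisenstein series then vanishes pointwise, so no growth estimate or Hodge filtration is needed.
2. The loop at the cusp defined by a unit bounds an explicit disc. This gives a rational class with the same boundary as the Eisenstein series, and the integral of $\varphi_j$ over the disc is a logarithm.

The result is an exact identity, Theorem 2, which refines Theorem 1. The whole proof is §3. Section 4 is a separate complement that deduces the étale analogue.

Chern forms that vanish near a cusp are a known device: see Goresky–Pardon [GP]. Looijenga [L] used such forms to compute extensions of Hodge structures for Siegel varieties, and Silliman remarks that this method would also apply to Hilbert modular varieties. The disc is a variant of the classical modular symbol.

### Normalisations

In [S] the symbol $\omega_j$ denotes, in different places, classes that differ by powers of $2$. Our $\omega_j$ is the Chern form of the line bundle spanned by $dz_j$. It satisfies the volume formula from which [S] takes its constant. We label the loop $z\mapsto uz$ by $u$. Both conventions agree with [C].

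Using $dz_j\wedge d\bar z_j/y_j^2=-2\omega_j$ instead multiplies the coefficient in Theorem 1 by $(-2)^{1-d}$. Labelling the loop $z\mapsto u^2z$ by $u$ multiplies it by $2$.

## 2. Definitions and classical facts

We use four textbook facts, all of which are also inputs to [S].

**(A) The cusp** ([Fr, Ch. I]). Let $U=\{\epsilon^2:\epsilon\in\mathcal O^\times\}$, so that $U\otimes\mathbb Q=\mathcal O^\times\otimes\mathbb Q$. The upper triangular subgroup $P\subset\Gamma$ acts by the maps $z\mapsto uz+b$, with $u\in U$ and $b\in\mathcal O$.

Put $Ny=y_1\cdots y_d$. For $\gamma\in\Gamma\smallsetminus P$ we have $N(\operatorname{Im}\gamma z)\le1/Ny$, so $P\backslash\{Ny>1\}$ embeds in $Y$. For $T>1$, the complement $Y_T$ of $P\backslash\{Ny>T\}$ is compact. Its oriented boundary $B_T$ is a closed manifold with fundamental group $\mathcal O\rtimes U$.

Restriction and Poincaré duality define
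$$\partial:H^{2d-2}(Y,\mathbb Q)\to H^{2d-2}(B_T,\mathbb Q)\cong H_1(B_T,\mathbb Q)=U\otimes\mathbb Q.$$
Explicitly, let $\log_j:U\otimes\mathbb C\to\mathbb C$ be the linear extension of $u\mapsto\log u_j$. This is the period map of the closed form $d\log y_j$ on $B_T$, so
$$\log_j(\partial\alpha)=\int_{B_T}\alpha\wedge d\log y_j. \tag{1}$$
By Dirichlet's unit theorem, these $d$ numbers determine $\partial\alpha$.

**(B) Eisenstein series** ([Fr, Ch. III]). For $J\subset\{1,\dots,d-1\}$ with $|J|=d-2$, put
$$\beta_J=dz_1\wedge\dots\wedge dz_d\wedge\bigwedge_{j\in J}\frac{d\bar z_j}{y_j},\qquad E_J=\lim_{s\to0^+}\sum_{\gamma\in P\backslash\Gamma}\gamma^*\big((Ny)^s\beta_J\big).$$
The $E_J$ are closed forms. Their restrictions to $B_T$ are cohomologous to the $\beta_J$, which form a basis of $H^{2d-2}(B_T,\mathbb C)$.

By definition, $\mathrm{Eis}(u)$ is the linear combination of the $[E_J]$ whose image under $\partial$ is $(2\pi i)^du$. In particular, it is represented by a closed form of type $(d,d-2)$.

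**(C) The cohomology** (Harder [H]; [Fr, Ch. III]). We have
$$H^{2d-2}(Y,\mathbb C)=H_{\rm Eis}\oplus H_{\rm cusp},$$
where $H_{\rm Eis}$ is spanned by the $E_J$ and the $\omega_j^*$. If $d>2$, then $H_{\rm cusp}=0$. If $d=2$, it is spanned by the cusp forms $f\,dw_1\wedge dw_2$, where $w_j\in\{z_j,\bar z_j\}$ and $f$ decays exponentially at the cusp.

The map $\partial$ kills $H_{\rm cusp}$ and the $\omega_j^*$. Hence $H_{\rm Eis}\cap\ker\partial$ is spanned by the $\omega_j^*$.

The projection $e$ onto $H_{\rm Eis}$ is defined over $\mathbb Q$. For $d>2$ it is the identity. For $d=2$ this is the usual Manin–Drinfeld argument: a Hecke operator $T_{\mathfrak p}$ acts on $H_{\rm Eis}$ by $1+N\mathfrak p$, while its eigenvalues on cusp forms have smaller absolute value.

**(D) Siegel's volume formula** ([vdG, IV.1]). The number $V$ is rational, and
$$\int_Y\omega_1\wedge\dots\wedge\omega_d=(2\pi i)^dV.$$

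## 3. The proof

### The test forms

Choose a smooth function $\rho$ of $Ny$ that equals $0$ for $Ny\le2$ and $1$ for $Ny\ge3$. Regard it as a function on $P\backslash\{Ny>1\}$, extended by zero to $Y$.

The form $\theta_j=i\,dz_j/y_j$ is $P$-invariant, and $d\theta_j=\omega_j$. Therefore
$$\varphi_j=\omega_j-d(\rho\theta_j)=(1-\rho)\,\omega_j-d\rho\wedge\theta_j,\qquad \psi_j=d\rho\wedge d\log y_j$$
are closed 2-forms with compact support on $Y$. For a closed $(2d-2)$-form $\alpha$ and $T\ge3$, Stokes' theorem and (1) give
$$\int_Y\alpha\wedge\psi_j=\log_j(\partial\alpha), \tag{2}$$
$$\lambda_j(\alpha):=\int_Y\alpha\wedge\varphi_j=\int_{Y_T}\alpha\wedge\omega_j-\int_{B_T}\alpha\wedge\theta_j. \tag{3}$$
The number $\lambda_j(\alpha)$ depends only on the cohomology class of $\alpha$.

### The disc

For $u=\epsilon^2\in U$, consider the map
$$C_u:[1,\infty)\times[0,1]\to Y,\qquad(t,s)\mapsto(itu_1^s,\dots,itu_d^s),$$
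oriented by $dt\wedge ds$. It is proper, because $Ny=t^d$.

The sides $s=0$ and $s=1$ are identified by $z\mapsto uz$. The matrix $\left(\begin{smallmatrix}0&-\epsilon\\ \epsilon^{-1}&0\end{smallmatrix}\right)\in\Gamma$ acts by $z\mapsto-u/z$ and sends $iu^s$ to $iu^{1-s}$. It therefore folds the side $t=1$ in two, and the two halves cancel.

Thus $C_u$ is a locally finite 2-cycle, the image of an open disc. Poincaré duality on the oriented orbifold $Y$ gives a rational class $[C_u]\in H^{2d-2}(Y,\mathbb Q)$ such that
$$\int_Y[C_u]\wedge\varphi=\int_{C_u}\varphi$$
for every closed, compactly supported 2-form $\varphi$.

On $C_u$ we have $x_j=0$, so $\omega_j=0$ and
$$-\theta_j=d\log y_j=dt/t+(\log u_j)\,ds.$$
Since $\rho$ depends only on $t$, both $\varphi_j$ and $\psi_j$ pull back to $(\log u_j)\,d\rho\wedge ds$. Hence
$$\int_{C_u}\varphi_j=\int_{C_u}\psi_j=\log u_j. \tag{4}$$
By (2), it follows that $\partial[C_u]=u$.

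### The exact formula

**Theorem 2.** *Let $u\in U$. Let $E\in H_{\rm Eis}$ be a class with $\partial E=(2\pi i)^du$ that is represented by a closed form of type $(d,d-2)$, for example $E=\mathrm{Eis}(u)$. Then*
$$E=(2\pi i)^d\,e[C_u]-\frac1V\sum_{j=1}^d(\log u_j)\,\omega_j^*.$$

*Proof.* We evaluate $\lambda_j$ on three kinds of class.

(a) **$\lambda_j(E)=0$.** Both $\omega_j$ and $\theta_j$ are divisible by $dz_j$, and hence so is $\varphi_j$. So is every form of type $(d,d-2)$. The integrand therefore vanishes identically.

(b) **$\lambda_j(\omega_k^*)=\delta_{jk}(2\pi i)^dV$.** Let $T\to\infty$ in (3). The first term tends to the stated value by (D). For the second term, use the dilation $x+iy\mapsto x+iry$, which commutes with $P$ and maps $B_3$ onto $B_{3r^d}$. It pulls $\omega_k^*\wedge\theta_j$ back to
$$r^{1-d}\,\omega_k^*\wedge\Big(\frac{i\,dx_j}{ry_j}-\frac{dy_j}{y_j}\Big).$$
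As $r\to\infty$, this tends to $0$ uniformly on the compact manifold $B_3$.

(c) **$\lambda_j(e[C_u])=\log u_j$.** By (4), it suffices to check that $\lambda_j$ kills $H_{\rm cusp}$ when $d=2$. For a cusp form $\alpha=f\,dw_1\wedge dw_2$ we have $\alpha\wedge\omega_j=0$, and the boundary term in (3) tends to $0$ by exponential decay.

The class $E-(2\pi i)^de[C_u]$ lies in $H_{\rm Eis}\cap\ker\partial$. By (C), it equals $\sum_kb_k\omega_k^*$ for some $b_k\in\mathbb C$. Applying $\lambda_j$ gives
$$-(2\pi i)^d\log u_j=b_j(2\pi i)^dV,$$
so $b_j=-(\log u_j)/V$. ∎

*Proof of Theorem 1.* For $u\in\mathcal O^\times$, apply Theorem 2 to $u^2$ and divide by $2$. Since $e[C_{u^2}]$ is rational, this gives the congruence.

Now suppose that $u\ne\pm1$ and $c\,\mathrm{Eis}(u)\in H^{2d-2}(Y,\mathbb R(d))$ with $c\neq0$. Applying $\partial$ shows that $c$ is real. By the congruence, $\sum_j\log|u_j|\,\omega_j^*$ then lies in $H^{2d-2}(Y,\mathbb R(d))$. It also lies in $H^{2d-2}(Y,\mathbb R(d-1))$, so it is zero. By (b), every $|u_j|$ equals $1$, a contradiction. ∎

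**Remark 3.** In [S], $\mathrm{Eis}$ is also described as the Hecke-equivariant section with image in $\mathrm{Fil}^d$. Theorem 2 applies directly to this description too. Hecke equivariance puts the image in $H_{\rm Eis}$, and every class in $\mathrm{Fil}^dH^{2d-2}(Y,\mathbb C)$ has a closed representative of type $(d,d-2)$.

To see the last point, pass to a smooth finite Galois cover $Z$ with a normal crossings compactification $(X,D)$. By definition, $\mathrm{Fil}^d$ is the image of $H^{d-2}(X,\Omega^d_X(\log D))$. This map factors through the Dolbeault group $H^{d-2}(Z^{\rm an},\Omega^d)$. Take a Dolbeault representative, which is closed because it has type $(d,d-2)$, and average it over the covering group.

## 4. Complement: the Galois action

Nothing above depends on this section. Here we deduce the étale analogue of Theorem 1, proved in [S] and [DS], from the same integrals. I do not claim that this deduction is shorter than the proof in [DS].

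Let $d>2$, let $\ell$ be a prime, and let $K\subset\mathbb R$ be the Galois closure of $F$. The group $G_K$ acts on $\ell$-adic cohomology through the canonical model of $Y$. We use two more standard facts ([R]; [Fr, III §7]; see [DS, §1]):

- The Chern classes $\omega_j\in H^2(Y,\mathbb Q(1))$ are $G_K$-invariant.
- The quotient $U\otimes\mathbb Q$ of $H^{2d-2}(Y,\mathbb Q(d))$ has weight $0$, and $G_K$ acts trivially on $U\otimes\mathbb Q_\ell$. This is usually read off from a toroidal compactification.

We thus have an exact sequence of $G_K$-modules
$$0\to\bigoplus_j\mathbb Q_\ell(1)\,\omega_j^*\to H^{2d-2}(Y,\mathbb Q_\ell(d))\to\mathcal O^\times\otimes\mathbb Q_\ell\to0.$$
Let $m:\mathcal O^\times\otimes\mathbb Q_\ell\to H^1(G_K,\mathbb Q_\ell(1))^d$ be its connecting map. For a positive real algebraic number $a$, let $\kappa_a$ be the Kummer cocycle formed with the positive $\ell$-power roots of $a$.

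**Corollary 4.** *For $u\in\mathcal O^\times$, we have $m(u)=V^{-1}\big([\kappa_{|u_1|}],\dots,[\kappa_{|u_d|}]\big)$.*

The passage from Hodge theory to Galois theory is a general lemma. It is a special case of the familiar description of $H^2$ by 1-motives, and we prove it directly.

**Lemma 5.** *Let $Z$ be a smooth quasi-projective variety over a number field $L\subset\mathbb C$. Let $a^{(1)},\dots,a^{(r)}\in L$ be positive reals, let $\xi\in H^2_c(Z,\mathbb Q(1))$, and let $w_1,\dots,w_r\in W_0H^2_c(Z,\mathbb Q)$. Suppose that*
$$\xi+\sum_\nu(\log a^{(\nu)})\,w_\nu\in\mathrm{Fil}^1H^2_c(Z,\mathbb C).$$
*Then $g\xi=\xi-\sum_\nu\kappa_{a^{(\nu)}}(g)\,w_\nu$ for all $g$ in an open subgroup of $G_L$.*

*Proof.* Choose a smooth projective compactification $\iota:Z\to X$ with simple normal crossings boundary $D$. By mixed Hodge theory [PS], $\mathrm{Fil}^1$ maps to zero in $H^2(X,\mathcal O_X(-D))$, and $W_0$ comes from $H^1$ of the dual complex of $D$ through the map $H^1(D)\to H^2_c(Z)$. After clearing denominators, we may assume that $\xi$ is integral and that $w=(w_\nu)$ comes from a $\mathbb Z^r$-valued class $v$ on the dual complex.

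We use Čech cochains, with coboundary $\delta$, on a sufficiently fine cover of $X(\mathbb C)$. Extend a cocycle for $v$ on $D$ to a locally constant $\mathbb Z^r$-valued 1-cochain $n$ on $X$, so that $w=\delta n$. Put $a=(a^{(\nu)})$ and $b=(\log a^{(\nu)})$. The hypothesis gives
$$\xi=\delta(h-b\cdot n)$$
for a holomorphic 1-cochain $h$ vanishing on $D$.

For $c\in(\mathbb C^\times)^r$, let $\mathcal G_c$ be the sheaf of pairs $(f,p)\in\mathcal O_X^\times\times\mathbb Z_D^r$ with $f|_D=c^{-p}$, in multi-index notation. Then $x=(\exp(h-b\cdot n),\,n|_D)$ is a 1-cocycle in $\mathcal G_a$. If $q$ is a power of $\ell$ and $c^q=a$, the map $(f,p)\mapsto(f^q,p)$ gives a sequence
$$1\to\iota_!\mu_q\to\mathcal G_c\to\mathcal G_a\to1,$$
which is exact in both the analytic and the étale topology. Call its connecting map $\delta_c$.

Write $c=\exp((b+\tau)/q)$ with $\tau\in\mathbb Z(1)^r$. Then $x$ lifts to the cochain $\big(\exp((h-(b+\tau)\cdot n)/q),\,n|_D\big)$. Identifying $\mathbb Z(1)/q$ with $\mu_q$ by $t\mapsto\exp(t/q)$, we obtain
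$$\delta_c(x)=\xi-\tau\cdot w\pmod q. \tag{5}$$

The torsor $x$ consists of a line bundle on $X$, the $\mathbb Z^r$-covering $v$ of $D$, and an isomorphism between the two resulting line bundles on $D$. The covering is algebraic because it comes from the dual complex. The other data are algebraic by GAGA. Hence $x$ is defined over a finitely generated extension $L'\subset\mathbb C$ of $L$, and
$$g\,\delta_c(x)=\delta_{g(c)}(x)\qquad\text{for }g\in\mathrm{Aut}(\mathbb C/L').$$
Take $c=\exp(b/q)$. Then $g(c)$ corresponds to $\tau\equiv(\kappa_{a^{(\nu)}}(g))_\nu$, so (5) gives the claim modulo every $q$. Finally, the image of $\mathrm{Aut}(\mathbb C/L')$ in $G_L$ is open. ∎

*Proof of Corollary 4.* We may assume that $u\in U$. We use the Poincaré pairing $\langle\alpha,\beta\rangle=(2\pi i)^{-d}\int_Y\alpha\wedge\beta$, which respects Hodge structures and Galois actions. Put $c_u=(2\pi i)^d[C_u]$ and $\xi_j=[\varphi_j-\psi_j]$. By (2), (4) and (b),
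$$\langle c_u,\xi_j\rangle=0,\qquad\langle\omega_k^*,\xi_j\rangle=\delta_{jk}V.$$
The classes $c_u$ and $2\pi i\,\omega_k^*$ span $H^{2d-2}(Y,\mathbb Q(d))$, so $\xi_j\in H^2_c(Y,\mathbb Q(1))$.

Choose a basis $u^{(\nu)}$ of $U$. The coordinates of $\partial$ in this basis define, by duality, classes $w_\nu\in W_0H_c^2(Y,\mathbb Q)$. By (2),
$$[\varphi_j]=\xi_j+\sum_\nu(\log u^{(\nu)}_j)\,w_\nu.$$
By (a) and Remark 3, $[\varphi_j]$ annihilates $\mathrm{Fil}^d$, so it lies in $\mathrm{Fil}^1$. Apply Lemma 5 on a smooth finite cover of $Y$, to which pullback is injective. For $g$ in an open subgroup of $G_K$, we get
$$g\xi_j=\xi_j-\sum_\nu\kappa_{u_j^{(\nu)}}(g)\,w_\nu.$$

Write $gc_u=c_u+\sum_km_k(g)\,\omega_k^*$, so that the cocycles $m_k$ represent $m(u)$. Then
$$0=\langle gc_u,g\xi_j\rangle=V\,m_j(g)-\kappa_{u_j}(g).$$
Restriction to an open subgroup is injective on $H^1(G_K,\mathbb Q_\ell(1))$, and the corollary follows. ∎
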